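\documentclass[10pt, reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\spec}{\operatorname{spec}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\dirac}{\partial\mkern-9mu/}

\begin{document}

\title{The Sharp Impedance Bound for Complete Photonic Band Gaps}
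\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that, among three dimensional electromagnetic media whose impedance lies between $z_-$ and $z_+$, the supremum of the ratio of the two edges of a complete band gap is exactly $z_+/z_-$. The upper bound comes from an odd dimensional index theorem, and it is approached by periodic isotropic media.
\end{abstract}

\maketitle

\section*{Introduction}

In this paper we determine how wide a complete band gap of the Maxwell equations on $\R^3$ can be when the range of the impedance is prescribed. No periodicity, isotropy or smoothness is needed for the upper bound.

By a medium we mean a pair $(\eps,\mu)$ of bounded, measurable, uniformly positive matrix functions on $\R^3$, the permittivity and the permeability. Let $\Sigma(\eps,\mu)\subset[0,\infty)$ be the set of $\omega$ for which $\omega^2$ lies in the spectrum of $\eps^{-1}\curl\mu^{-1}\curl$, cf. Section \ref{sec:pre}. A gap is an interval $(\omega_-,\omega_+)$ with $0<\omega_-<\omega_+<\infty$ that does not meet $\Sigma(\eps,\mu)$. If $\eps$ and $\mu$ are scalar, the medium is called isotropic, and its impedance and refractive index are $\sqrt{\mu/\eps}$ and $\sqrt{\eps\mu}$. In general, we say that the impedance lies in $[z_-,z_+]$ if $z_-^2\eps\le\mu\le z_+^2\eps$ almost everywhere.

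\begin{theorem*}
Let $0<z_-\le z_+$. Every gap of a medium whose impedance lies in $[z_-,z_+]$ satisfies
\begin{equation}\label{eq:main}
\frac{\omega_+}{\omega_-}\le\frac{z_+}{z_-}.
\end{equation}
If $z_-<z_+$, there are periodic isotropic media, with impedance taking only the two values $z_\pm$, that have gaps for which $\omega_+/\omega_-$ is arbitrarily close to $z_+/z_-$.
\end{theorem*}

Equivalently, the supremum of the gap-to-midgap ratio is $2\rho$, where $\rho=(z_+-z_-)/(z_++z_-)$ is the reflection coefficient of an interface between the two impedances. The one dimensional quarter-wave stack with the same impedances has gap-to-midgap ratio $\frac4\pi\arcsin\rho<2\rho$, cf. \cite{JJWM}. Its edge ratio grows only like $\frac\pi2\sqrt{z_+/z_-}$. So a complete gap in three dimensions can be much wider than the gap of that stack at normal incidence.

Which material parameter controls the gaps is an old question in photonics. Sigalas, Soukoulis, Biswas and Ho \cite{SSBH} found numerically that gaps tend to disappear when $\eps$ and $\mu$ are large in the same places. Kee et al. \cite{Kee}, also on numerical grounds, proposed that the essential parameter is the contrast of the impedance and not that of the refractive index. The theorem is an exact form of this rule. Comparison with a homogeneous medium gives only the bound $(\eps_{\max}\mu_{\max}/\eps_{\min}\mu_{\min})^{1/2}$ for $\omega_+/\omega_-$. This is never better than \eqref{eq:main}, and it can be arbitrarily large at fixed impedance contrast. For other upper bounds see Rechtsman and Torquato \cite{RT}, and for the existence of gaps see Filonov \cite{Fi}. We know of no earlier proof of a three dimensional bound in terms of the impedance alone, and of no determination of the best constant.

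For the upper bound, a comparison of quadratic forms turns a gap violating \eqref{eq:main} into a gap of the first order operator $D_\sigma=\sigma^{-1/2}\curl\sigma^{-1/2}$, where $\sigma=\eps$. We exclude this by showing (Proposition \ref{prop:index}) that
\begin{equation}\label{eq:index}
\ind\Big(D_\sigma-\lambda+i\kappa\sum_j x_j\tau_j\Big)=\pm2\qquad(\lambda\neq0,\ \kappa>0),
\end{equation}
where the $\tau_j$ are the Pauli matrices. The principle that an odd index, or spectral flow, prevents spectral gaps is due to Vafa and Witten \cite{VW} and, on open manifolds, to Roe \cite{Ro}. The operator in \eqref{eq:index} is the chiral half of the spectral localizer of Loring and Schulz-Baldes \cite{LS}. Here $\curl$ is not elliptic and $\sigma$ is merely measurable, and we use the div-curl lemma in place of elliptic regularity.

For the optimality, we take a cubic network of wires of impedance $z_-$ and put a ring of impedance $z_+$ around each edge. Each wire and its ring form two $LC$ circuits, which are exchanged by electromagnetic duality. Their frequencies have ratio $z_+/z_-$, and in a suitable limit the whole interval between them becomes a gap (Proposition \ref{prop:gap}). The use of wires and ring resonators is familiar from the theory of metamaterials, cf. \cite{Pe,Mi}. The point here is to saturate \eqref{eq:main}. The contrast of the refractive index tends to infinity in this limit. Thus we do not determine the optimum when the refractive index is also constrained, for instance when $\mu=1$.

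The paper is arranged as follows. Section \ref{sec:pre} collects the standard tools, and Section \ref{sec:index} proves \eqref{eq:index}. In Section \ref{sec:main} we prove the main theorem, with a local refinement of \eqref{eq:main}. The two propositions needed for the optimality are proved in Sections \ref{sec:network} and \ref{sec:iso}.

\section{Preliminaries}\label{sec:pre}

A \emph{coefficient} is a measurable field $\sigma$ of Hermitian $3\times3$ matrices on $\R^3$ with $c\le\sigma\le c^{-1}$ for some $c>0$. Unlabelled norms of fields are $L^2(\R^3)$-norms, and $\|\cdot\|_U$ is the $L^2(U)$-norm.

\subsection{The Maxwell Operator}
Let $\eps,\mu$ be coefficients. On $H(\curl)=\{E\in L^2(\R^3;\C^3):\curl E\in L^2\}$ put
\[
\|E\|_\eps^2=\int\langle\eps E,E\rangle,\qquad q_\mu(E)=\int\langle\mu^{-1}\curl E,\curl E\rangle .
\]
The form $q_\mu$ is closed with respect to $\|\cdot\|_\eps$, and it defines the self-adjoint operator $\eps^{-1}\curl\mu^{-1}\curl$. This operator is unitarily equivalent to $T^*T$, where $T=\mu^{-1/2}\curl\eps^{-1/2}$. Since gradients lie in its kernel, we have
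\begin{equation}\label{eq:block}
\spec\begin{pmatrix}0&T^*\\ T&0\end{pmatrix}=\Sigma(\eps,\mu)\cup-\Sigma(\eps,\mu).
\end{equation}

Suppose the medium is $\Z^3$-periodic. We call $\omega>0$ a Bloch frequency if
\begin{equation}\label{eq:maxwell}
\curl E=i\omega\mu H,\qquad \curl H=-i\omega\eps E
\end{equation}
has a nonzero $L^2_{\rm loc}$ solution which, for some $k\in\R^3$, is multiplied by $e^{ik\cdot v}$ under translation by $v\in\Z^3$. By Floquet theory, $\Sigma(\eps,\mu)\cap(0,\infty)$ is the closure in $(0,\infty)$ of the set of Bloch frequencies, cf. \cite{Ku}.

\subsection{A Criterion for Gaps}
The following variational lemma is standard.

\begin{lemma}\label{lem:criterion}
Let $A\ge0$ be self-adjoint with quadratic form $q$, and let $0\le\alpha<\beta$. Then $(\alpha,\beta)\cap\spec A=\emptyset$ if and only if every $u\in\dom q$ can be written as $u=n+p$ with $n,p\in\dom q$ and
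\[
q(n)\le\alpha\|n\|^2,\qquad q(p)\ge\beta\|p\|^2 .
\]
\end{lemma}
\begin{proof}
Necessity follows from the spectral theorem. Conversely, let $t\in(\alpha,\beta)$ and $c=\min(t-\alpha,\beta-t)$. For $u=n+p\in\dom A$,
\begin{align*}
\operatorname{Re}\langle(A-t)u,p-n\rangle&=q(p)-t\|p\|^2-q(n)+t\|n\|^2\\
&\ge c\big(\|p\|^2+\|n\|^2\big)=\tfrac c2\big(\|u\|^2+\|p-n\|^2\big).
\end{align*}
Hence $\|(A-t)u\|\ge c\|u\|$.
\end{proof}

\subsection{Compensated Compactness}\label{sub:divcurl}
We use the div-curl lemma of Murat and Tartar \cite{Ta} in the following form. Suppose $u_n\rightharpoonup u$ and $w_n\rightharpoonup w$ in $L^2_{\rm loc}$ on an open set, and that $\curl u_n$ and $\dive w_n$ are relatively compact in $H^{-1}_{\rm loc}$. Then $\langle w_n,u_n\rangle\to\langle w,u\rangle$ as distributions.

We also need the theorem of Marino and Spagnolo \cite{MS}. For every real symmetric coefficient $\sigma$ on the open unit cube there are \emph{scalar} coefficients $\sigma_n$, with upper and lower bounds independent of $n$, that $H$-converge to $\sigma$. The only consequence we use is the existence of oscillating test functions, cf. \cite[Chapter 1]{Al}: for each $\xi\in\R^3$ there are $h_n\in H^1$ such that
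\begin{equation}\label{eq:test}
\nabla h_n\rightharpoonup\xi,\qquad\sigma_n\nabla h_n\rightharpoonup\sigma\xi\quad\text{in }L^2,
\end{equation}
and $\dive(\sigma_n\nabla h_n)$ is relatively compact in $H^{-1}_{\rm loc}$.

\subsection{The Callias Index Theorem}\label{sub:callias}
Let $\dirac=i\sum_j\tau_j\partial_j$ be the Dirac operator of $\R^3$, and let $\Psi$ be a smooth Hermitian $N\times N$ matrix function, possibly unbounded. Assume that $\Psi^2\ge c+\|[\dirac,\Psi]\|$ pointwise outside a compact set, for some $c>0$. Then the closure of $\dirac+i\Psi$ on $L^2(\R^3;\C^N\otimes\C^2)$ is Fredholm. Up to sign, its index is the Chern number of the positive eigenbundle of $\Psi$ over a large sphere. See \cite{Ca,An}, and \cite{BC} for this formulation.

\section{The Index of the Curl Operator}\label{sec:index}

Fix a coefficient $\sigma$. The operator $D_\sigma=\sigma^{-1/2}\curl\sigma^{-1/2}$ is self-adjoint on $\sigma^{1/2}H(\curl)$. We work on $L^2(\R^3;\C^3\otimes\C^2)$. The operators $\curl$ and $\sigma$ act on the first factor, and $X=\sum_jx_j\tau_j$ acts on the second. Note that $X^2=|x|^2$. Let
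\[
\mathcal D=\{u\in L^2:\ \curl u\in L^2,\ |x|u\in L^2\}
\]
with its natural Hilbert norm. Cutting off and mollifying shows that $C_c^\infty$ is dense in $\mathcal D$.

\begin{definition}
For $\lambda\in\R$ and $\kappa>0$ we define $B^\pm\colon\mathcal D\to L^2$ by
\[
B^\pm=\curl-\lambda\sigma\pm i\kappa\,\sigma X=\sigma^{1/2}(D_\sigma-\lambda\pm i\kappa X)\sigma^{1/2}.
\]
\end{definition}

\begin{lemma}\label{lem:apriori}
Let $u\in\mathcal D$ and $v=\sigma^{1/2}u$. Then
\begin{equation}\label{eq:square}
\|\sigma^{-1/2}B^\pm u\|^2\ge\|(D_\sigma-\lambda)v\|^2+\kappa^2\big\||x|v\big\|^2-3\kappa\|\sigma^{-1}\|_\infty\|v\|^2 .
\end{equation}
As unbounded operators with domain $\mathcal D$, the operators $B^+$ and $B^-$ are adjoint to each other.
\end{lemma}
\begin{proof}
For $u\in C_c^\infty$, expand the left-hand side. The cross term is $\pm\kappa\langle i[D_\sigma,X]v,v\rangle$, where
\[
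[D_\sigma,X]=\sum_j\sigma^{-1/2}(e_j\times)\,\sigma^{-1/2}\otimes\tau_j .
\]
This gives \eqref{eq:square}, which extends to $\mathcal D$ by density. In particular,
\begin{equation}\label{eq:graph}
\|u\|_{\mathcal D}\le C\big(\|B^\pm u\|+\|u\|\big).
\end{equation}

The operators $B^\pm$ are formally adjoint. Let $w\in\dom(B^\pm)^*$. Then $B^\mp w\in L^2$ as a distribution, so $\curl w\in L^2_{\rm loc}$. For standard cutoff functions $\chi_R$, the fields $B^\mp(\chi_Rw)=\chi_RB^\mp w+\nabla\chi_R\times w$ are bounded in $L^2$. By \eqref{eq:graph}, $w\in\mathcal D$.
\end{proof}

\begin{proposition}\label{prop:index}
For every coefficient $\sigma$, every $\lambda\ne0$ and every $\kappa>0$, the operator $B^+$ is Fredholm and $|\ind B^+|=2$.
\end{proposition}
\begin{proof}
Suppose $u_n\rightharpoonup0$ in $\mathcal D$ and $B^\pm u_n\to0$ in $L^2$. Since $\dive\curl u_n=0$ and $\curl u_n$ is bounded in $L^2$, the div-curl lemma gives $\int\chi\langle\curl u_n,u_n\rangle\to0$ for every real $\chi\in C_c^\infty$. The matrix $\sigma X$ is Hermitian. Taking the real part of $\int\chi\langle B^\pm u_n,u_n\rangle\to0$, we therefore get
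\[
\lambda\int\chi\langle\sigma u_n,u_n\rangle\to0 .
\]
So $u_n\to0$ in $L^2_{\rm loc}$. As $|x|u_n$ is bounded in $L^2$, it follows that $u_n\to0$ in $L^2$, and then in $\mathcal D$ by \eqref{eq:graph}. Hence both $B^+$ and $B^-$ have closed range and finite dimensional kernel. By Lemma \ref{lem:apriori}, $B^+$ is Fredholm.

As a bounded operator $\mathcal D\to L^2$, $B^+$ depends norm continuously on $\kappa$ and on $\sigma\in L^\infty$. The set of coefficients is convex. To compute the index we may thus assume $\sigma=1$ and $\kappa<\lambda^2/3$. After Fourier transform, $B^+$ becomes
\[
i\kappa(\dirac+i\Psi),\qquad\Psi(\xi)=\kappa^{-1}(\lambda-i\xi\times).
\]
The eigenvalues of $\kappa\Psi(\xi)$ are $\lambda$ and $\lambda\pm|\xi|$. For $|\xi|\ge2|\lambda|$ we have $\Psi^2\ge\lambda^2/\kappa^2$, while $\|[\dirac,\Psi]\|\le3/\kappa$. So the theorem of Section \ref{sub:callias} applies.

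Over a large sphere, the positive and negative eigenbundles of $\Psi$ add up to a trivial bundle. One of them is an eigenline bundle of the rotation by a right angle in $TS^2\otimes\C$. This line bundle has Chern number $\pm\chi(S^2)=\pm2$.
\end{proof}

\begin{corollary}\label{cor:curl}
For every coefficient $\sigma$, we have $\spec D_\sigma=\R$.
\end{corollary}
\begin{proof}
If $\lambda\ne0$ were not in the spectrum, then by \eqref{eq:square} both $B^+$ and $B^-$ would be injective for small $\kappa$. The index would then vanish. The point $0$ lies in the spectrum because the spectrum is closed.
\end{proof}

\section{The Gap Theorem}\label{sec:main}

We now state the main theorem. The first part allows us to divide the impedance by a Lipschitz function $\zeta$. The case $\zeta=1$ is \eqref{eq:main}.

\begin{theorem}\label{thm:main}
Let $0<z_-\le z_+$.
\begin{enumerate}
\item Let $\zeta$ be a Lipschitz function bounded between two positive constants, and suppose $z_-^2\zeta^2\eps\le\mu\le z_+^2\zeta^2\eps$. Then every gap of $(\eps,\mu)$ satisfies
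\[
z_-\omega_+-z_+\omega_-\le\Lambda:=\|\eps^{-1}\|_\infty\|\nabla(1/\zeta)\|_\infty .
\]
\item Let $1<K'<z_+/z_-$. There is a $\Z^3$-periodic isotropic medium, with impedance taking only the values $z_-$ and $z_+$, that has a gap with $\omega_+/\omega_->K'$.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) We may assume $z_+\omega_-<z_-\omega_+$. Put $\mu_0=\zeta^2\eps$. Then
\[
z_-^2\,q_\mu\le q_{\mu_0}\le z_+^2\,q_\mu .
\]
By Lemma \ref{lem:criterion}, applied in both directions, $(z_+\omega_-,z_-\omega_+)$ is a gap of $(\eps,\mu_0)$.

Let $\sigma=\zeta\eps$. The operator $T$ of the medium $(\eps,\mu_0)$ is
\[
\sigma^{-1/2}\zeta^{-1/2}\curl\zeta^{1/2}\sigma^{-1/2}=D_\sigma+\frac1{2\zeta}\,\sigma^{-1/2}(\nabla\zeta\times)\,\sigma^{-1/2},
\]
and the last term has norm at most $\Lambda/2$. So the block operator in \eqref{eq:block} is within $\Lambda/2$ of an operator whose spectrum is $\R$, by Corollary \ref{cor:curl}. Its gaps therefore have length at most $\Lambda$.

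(2) Multiplying $\mu$ by a constant rescales all frequencies, so we may assume $z_-=1$ and $z_+=K$. Proposition \ref{prop:gap} below gives periodic media $(\sigma,z^2\sigma)$, with $z\in\{1,K\}$ and $\sigma$ real symmetric, that have gaps converging to $(1/K,1)$. By Proposition \ref{prop:iso} below, we can replace $\sigma$ by a scalar coefficient while shrinking the gap as little as we like.
\end{proof}

\begin{corollary}
Suppose $\mu=z^2\eps$ with $z$ scalar and uniformly continuous. Then the gaps satisfy $\omega_+/\omega_-\to1$ as $\omega_-\to\infty$, however rough $\eps$ is.
\end{corollary}
\begin{proof}
Take for $\zeta$ a mollification of $z$, so that $z_+/z_-$ is as close to $1$ as desired.
\end{proof}

\begin{remark}
The upper bound has no analogue for waves confined to a plane. Let $\eps=\mu=\operatorname{diag}(1,1,m(x_1,x_2))$. For fields independent of $x_3$, both polarizations are governed by $-\Delta u=\omega^2mu$. This equation has gaps for suitable periodic $m$, cf. \cite{Gr}, although the impedance is constant.
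\end{remark}

\section{A Network of Wires and Rings}\label{sec:network}

Fix $K>1$. In this section $C$ denotes constants that depend only on $K$.

Let $G$ be the set of points of $\R^3$ at least two of whose coordinates are at distance less than $\frac18$ from $\Z$. This is a periodic Lipschitz domain, namely a thickening of the edges $e=(v,v+e_j)$ of the cubic lattice. Put $Q_v=v+(-\frac18,\frac18)^3$, and write $\bar\phi_v$ for the mean of a function $\phi$ over $Q_v$.

We describe the objects attached to the edge $e=(0,e_1)$. Those of the other edges are obtained by translations and cyclic permutations of the coordinates. Let $(r,\theta)$ be polar coordinates in the $(x_2,x_3)$-plane, and let $\hat\theta=e_1\times\nabla r$. Define the bar, the cylinder, the wire and the ring by
\begin{align*}
P_e&=(-\tfrac18,\tfrac98)\times(-\tfrac18,\tfrac18)^2,& Y_e&=\{\tfrac38<x_1<\tfrac58,\ r<\tfrac14\},\\
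W_e&=Y_e\cap P_e=Y_e\cap G,& R_e&=Y_e\cap\{r>\tfrac15\}.
\end{align*}
The cylinders have disjoint closures. Since $\sqrt2/8<1/5$, the rings are at positive distance from $G$. Note that $|W_e|=|Q_v|=\frac1{64}$.

For $0<s<\frac1{16}$ we set
\begin{equation}\label{eq:medium}
\sigma=\begin{cases}
4s&\text{on each }W_e,\\
s^{1/2}&\text{on the rest of }G,\\
s^2+160\pi r\,s^{-1}\,\hat\theta\otimes\hat\theta&\text{on each }R_e,\\
s^2&\text{elsewhere}.
\end{cases}
\end{equation}
Let $z=K$ on the rings and $z=1$ elsewhere. We consider the medium $\eps=\sigma$, $\mu=z^2\sigma$, and write $q=q_\mu$. The constants in \eqref{eq:medium} give each wire conductance $s$, and each ring conductance close to $1/s$.

\subsection{Technical Lemmas}
Let $\vartheta$ be the function that equals $1$ on $[\frac18,\frac78]$, vanishes at $-\frac18$ and $\frac98$, and is affine on the two remaining intervals. Define
\[
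\gamma_e(E)=16\int_{P_e}\vartheta(x_1)E_1\,dx,\qquad\gamma(E)=(\gamma_e(E))_e .
\]
Then $\gamma\colon L^2\to\ell^2(\text{edges})$ is bounded. Integration by parts gives
\begin{equation}\label{eq:grad}
\gamma_e(\nabla\phi)=\bar\phi_{v'}-\bar\phi_v=:(d\bar\phi)_e\qquad\text{for }e=(v,v').
\end{equation}
Let $\mathcal B$ be the closure of $d\,\ell^2(\Z^3)$ in $\ell^2(\text{edges})$, and let $\mathcal G$ be the closure of $\nabla H^1(\R^3)$ in $L^2$. Fields in $\mathcal G$ have zero curl.

We use the partition of unity $\chi_v(x)=\prod_j\chi(x_j-v_j)$. Here $\chi=1$ on $[-\frac38,\frac38]$, $\chi=0$ outside $(-\frac58,\frac58)$, and $\chi$ is affine on the two remaining intervals.

\begin{lemma}\label{lem:gamma}
We have $\gamma(\mathcal G)=\mathcal B$, and for all $E\in L^2$,
\begin{equation}\label{eq:gamma}
s^{1/2}\|\gamma(E)\|_{\ell^2}\le(1+Cs^{1/4})\|E\|_\eps .
\end{equation}
\end{lemma}
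\begin{proof}
The inclusion $\gamma(\mathcal G)\subset\mathcal B$ follows from \eqref{eq:grad}. For $\psi\in\ell^2(\Z^3)$, the field $g=\nabla\sum_v\psi_v\chi_v$ satisfies $\gamma(g)=d\psi$ and $\|g\|\le C\|d\psi\|_{\ell^2}$. Passing to limits gives the opposite inclusion.

By Cauchy--Schwarz, $|\gamma_e(E)|\le2\|E\|_{W_e}+C\|E\|_{P_e\setminus W_e}$. Since $\eps=4s$ on $W_e$ and $\eps=s^{1/2}$ on $P_e\setminus W_e$, this implies \eqref{eq:gamma}.
\end{proof}

Next let $w_e=4\eta(r)e_1$ on $Y_e$ and $w_e=0$ elsewhere, where $\eta(r)=\min(1,5-20r)$. The tangential part of $w_e$ vanishes on $\partial Y_e$, so $w_e\in H(\curl)$. Its curl equals $80\,\hat\theta$ on $R_e$ and vanishes elsewhere. Moreover $\gamma_{e'}(w_e)=\delta_{ee'}$.

\begin{lemma}\label{lem:low}
Let $a\in\mathcal B^\perp$ and $g\in\mathcal G$. Then $n=\sum_ea_ew_e+g$ satisfies
\[
q(n)\le K^{-2}(1+Cs^{1/4})^2\|n\|_\eps^2 .
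\]
\end{lemma}
\begin{proof}
The cross section of a ring has area $\frac14\cdot\frac1{20}=\frac1{80}$. Hence
\[
q(w_e)\le K^{-2}\iint\frac{80^2\,s}{160\pi r}\,2\pi r\,dr\,dx_1=K^{-2}s,
\]
and so $q(n)\le K^{-2}s\|a\|^2_{\ell^2}$. The decomposition $\gamma(n)=a+\gamma(g)$ is orthogonal, so $\|a\|_{\ell^2}\le\|\gamma(n)\|_{\ell^2}$. Now apply \eqref{eq:gamma}.
\end{proof}

The remaining lemmas concern fields with $\gamma(E)=0$. The first of them does not involve $s$.

\begin{lemma}\label{lem:patch}
Let $U=\R^3$ or $U=G$. Suppose $E\in H(\curl)$ and $\gamma(E)=0$. Then there is $\phi\in H^1(U)$ with $\bar\phi_v=0$ for all $v$ and
\[
\|E-\nabla\phi\|_U\le C\|\curl E\|_U .
\]
\end{lemma}
\begin{proof}
If $U=\R^3$, let $U_v=v+(-2,2)^3$. If $U=G$, let $U_v$ be the union of the six bars at $v$. In both cases $U_v$ is star-shaped with respect to a ball, and it contains $U\cap\operatorname{supp}\chi_v$. Put $f_v=\|\curl E\|_{U_v}$. By the $L^2$ Poincar\'e lemma on such domains \cite{CM}, there is $\phi_v\in H^1(U_v)$ with
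\[
\|E-\nabla\phi_v\|_{U_v}\le Cf_v .
\]
We normalize $\phi_v$ to have mean zero over $Q_v$.

Suppose the supports of $\chi_u$ and $\chi_v$ meet in $U$, with $u\ne v$. If $U=\R^3$, put $O=U_u\cap U_v$. If $U=G$, then $u$ and $v$ are joined by an edge $e$, and we put $O=P_e$. In both cases $O$ is a box in $U_u\cap U_v$. It contains the common part of the two supports in $U$, and the bars of a lattice path from $u$ to $v$ of length at most three. For each edge $e$ of this path,
\[
|\gamma_e(\nabla\phi_u)|=|\gamma_e(\nabla\phi_u-E)|\le Cf_u .
\]
By \eqref{eq:grad}, the mean of $\phi_u-\phi_v$ over $Q_v$ is at most $Cf_u$ in absolute value. Also $\|\nabla(\phi_u-\phi_v)\|_O\le C(f_u+f_v)$. The Poincar\'e inequality now gives
\[
\|\phi_u-\phi_v\|_O\le C(f_u+f_v).
\]

Put $\phi=\sum_v\chi_v\phi_v$. Then $\phi\in H^1(U)$ and $\bar\phi_v=0$. Since $\sum_v\nabla\chi_v=0$, on $U\cap\operatorname{supp}\chi_u$ we have
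\[
E-\nabla\phi=\sum_v\chi_v(E-\nabla\phi_v)-\sum_v(\phi_v-\phi_u)\nabla\chi_v .
\]
The sets $U_v$ have bounded overlap, so squaring and summing over $u$ proves the estimate.
\end{proof}

\begin{lemma}\label{lem:gauge}
Suppose $E\in H(\curl)$ and $\gamma(E)=0$, and put $F=\curl E$. Then there is $\phi\in H^1(\R^3)$ such that $p=E-\nabla\phi$ satisfies
\begin{equation}\label{eq:gauge}
\|p\|\le C\|F\|,\qquad\|p\|_G\le C\|F\|_G,\qquad p\cdot\hat\theta=\frac{\Gamma_e(r,x_1)}{2\pi r}\ \text{ on each }R_e .
\end{equation}
Here $\Gamma_e(r,x_1)$ is the flux of $F$ through the disc of radius $r$ at height $x_1$, centered on the edge and perpendicular to it.
\end{lemma}
\begin{proof}
Let $\phi_0$ and $\phi_G$ be given by Lemma \ref{lem:patch} for $\R^3$ and for $G$. On $G$, the function $\phi_G-\phi_0$ has mean zero over every $Q_v$, and its gradient has norm at most $C\|F\|$. By the Poincar\'e inequality on each bar, its $H^1(G)$-norm is at most $C\|F\|$. Extend it to a function $\psi_G$ on $\R^3$ with a comparable $H^1$-norm, cf. \cite[Chapter VI]{St}. Then $E'=E-\nabla(\phi_0+\psi_G)$ satisfies the first two conditions in \eqref{eq:gauge}.

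On $R_e$, regard $E'$ as a $1$-form and $F=dE'$ as a $2$-form. Let $\varrho_t$ be the rotation by the angle $t$ about the edge, and let $\iota$ be contraction with $\partial_\theta$. Put
\[
\psi_e=\frac1{2\pi}\int_0^{2\pi}(t-\pi)\,\varrho_t^*(\iota E')\,dt,\qquad\langle E'\rangle=\frac1{2\pi}\int_0^{2\pi}\varrho_t^*E'\,dt .
\]
Cartan's formula and an integration by parts in $t$ give
\[
d\psi_e=E'-\langle E'\rangle-\frac1{2\pi}\int_0^{2\pi}(t-\pi)\,\varrho_t^*(\iota F)\,dt .
\]
This holds first for smooth fields, and then in general by density. Hence
\[
\|\psi_e\|_{H^1(R_e)}\le C\big(\|E'\|_{R_e}+\|F\|_{R_e}\big).
\]
By Stokes' theorem, we also have $\iota(E'-d\psi_e)=\iota\langle E'\rangle=\Gamma_e/2\pi$.

Extend the $\psi_e$, with comparable $H^1$-norms, to functions with disjoint supports that do not meet $G$. Then $p=E'-\nabla\sum_e\psi_e$ has all three properties.
\end{proof}

\begin{lemma}\label{lem:high}
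The field $p$ of Lemma \ref{lem:gauge} satisfies $\|p\|_\eps^2\le(1+Cs^{1/2})\,q(p)$.
\end{lemma}
\begin{proof}
We have $\curl p=F$ and $4s\le s^{1/2}$. So \eqref{eq:medium} and \eqref{eq:gauge} give
\begin{equation}\label{eq:three}
\|p\|_\eps^2\le Cs^2\|F\|^2+Cs^{1/2}\|F\|_G^2+\sum_e\frac{80}s\iint|\Gamma_e|^2\,dr\,dx_1 ,
\end{equation}
where the double integral is over the cross section of $R_e$. Since $\mu\le C/s$ everywhere and $\mu\le s^{1/2}$ on $G$, the first two terms are at most $Cs\,q(p)$.

For the third term, split each disc into the square cross section of the wire, which has area $\frac1{16}$, and the rest. The variable $r$ ranges over an interval of length $\frac1{20}$. By the Cauchy--Schwarz and Minkowski inequalities,
\[
\Big(\frac{80}s\iint|\Gamma_e|^2\,dr\,dx_1\Big)^{1/2}\le\frac{1}{2s^{1/2}}\|F\|_{W_e}+\frac C{s^{1/2}}\|F_1\|_{Y_e\setminus W_e}.
\]
On $W_e$ we have $\langle\mu^{-1}F,F\rangle=|F|^2/4s$. On $Y_e\setminus W_e$, the vector $e_1$ is an eigenvector of $\mu$ with eigenvalue at most $K^2s^2$, so $|F_1|^2\le K^2s^2\langle\mu^{-1}F,F\rangle$. The right-hand side above is therefore at most
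\[
(1+Cs^{1/2})\Big(\int_{Y_e}\langle\mu^{-1}F,F\rangle\Big)^{1/2}.
\]
The cylinders are disjoint, so the third term of \eqref{eq:three} is at most $(1+Cs^{1/2})^2q(p)$.
\end{proof}

\subsection{The Limiting Gap}

\begin{proposition}\label{prop:gap}
For small $s$, the medium $(\sigma,z^2\sigma)$ has the gap
\[
\big(K^{-1}(1+Cs^{1/4}),\ 1-Cs^{1/2}\big).
\]
\end{proposition}
\begin{proof}
Let $E\in H(\curl)$. By Lemma \ref{lem:gamma}, we can write $\gamma(E)=a+\gamma(g)$ with $a\in\mathcal B^\perp$ and $g\in\mathcal G$. Then $E_0=E-\sum_ea_ew_e-g$ lies in $H(\curl)$, and $\gamma(E_0)=0$. Apply Lemma \ref{lem:gauge} to $E_0$. We obtain $E=n+p$, where
\[
n=\sum_ea_ew_e+g+\nabla\phi,\qquad p=E_0-\nabla\phi .
\]
Lemma \ref{lem:low} bounds $q(n)$ from above, and Lemma \ref{lem:high} bounds $q(p)$ from below. The assertion follows from Lemma \ref{lem:criterion}.
\end{proof}

\section{Passage to Isotropic Media}\label{sec:iso}

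The medium \eqref{eq:medium} is anisotropic in the rings. We remove the anisotropy by homogenization. This leaves the impedance unchanged, because the same microstructure is used for $\eps$ and for $\mu$.

Fix $s$. Let $\sigma_n$ be scalar coefficients on the open unit cube that $H$-converge to $\sigma$, as in Section \ref{sub:divcurl}, and extend them periodically. The media $(\sigma_n,z^2\sigma_n)$ are isotropic and have impedance $z$.

\begin{proposition}\label{prop:iso}
Let $0<\omega_-<\omega_+$, and suppose that $[\omega_-,\omega_+]$ does not meet $\Sigma(\sigma,z^2\sigma)$. Then $(\omega_-,\omega_+)$ is a gap of $(\sigma_n,z^2\sigma_n)$ for all large $n$.
\end{proposition}
\begin{proof}
Suppose not. Along a subsequence, there are Bloch solutions $(E_n,H_n)$ of \eqref{eq:maxwell} for $(\sigma_n,z^2\sigma_n)$, with frequencies $\omega_n\to\omega\in[\omega_-,\omega_+]$ and convergent quasi-momenta. We normalize them by
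\[
\int_{[0,1]^3}\langle\sigma_nE_n,E_n\rangle=1 .
\]
Integration by parts shows that $\langle z^2\sigma_nH_n,H_n\rangle$ also has integral $1$ over the cube. After passing to a further subsequence, the fields $E_n$, $H_n$, $\sigma_nE_n$ and $z^2\sigma_nH_n$ converge weakly in $L^2_{\rm loc}$ to quasi-periodic fields $E$, $H$, $D$ and $B$. The first two sequences have locally bounded curl in $L^2$, and the last two are divergence free. In the limit,
\[
\curl E=i\omega B,\qquad\curl H=-i\omega D .
\]

Let $h_n$ be as in \eqref{eq:test}. On the open cube, apply the div-curl lemma to both sides of the identity
\[
\langle\sigma_nE_n,\nabla h_n\rangle=\langle E_n,\sigma_n\nabla h_n\rangle .
\]
This gives $\langle D,\xi\rangle=\langle E,\sigma\xi\rangle$ for all $\xi$, that is, $D=\sigma E$. Off a closed set of measure zero, $z$ is locally constant, and there $\sigma_nH_n$ is divergence free. So the same argument gives $B=z^2\sigma H$.

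Finally, by the div-curl lemma on $\R^3$, the periodic functions $\langle\sigma_nE_n,E_n\rangle$ converge to $\langle\sigma E,E\rangle$ as distributions. Test them against a function in $C_c^\infty$ whose integer translates sum to $1$. We find $\int_{[0,1]^3}\langle\sigma E,E\rangle=1$, so $E\ne0$. Thus $\omega$ is a Bloch frequency of $(\sigma,z^2\sigma)$, which is a contradiction.
\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\end{document}
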